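\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{coro}{Corollary}
\numberwithin{equation}{section}
\newcommand{\tD}{\widetilde{\Delta}}

\begin{document}
\title{Chebyshev's bias for integers with many prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the race between residue classes for the integers up to $x$ with exactly $k$ prime factors, when $k$ grows with $x$. For fixed $k$, the bias is known to fade as $k$ increases. Porritt found that for polynomials over a finite field it returns beyond a certain threshold, and asked whether this happens for integers. We prove that it does, assuming the Generalized Riemann Hypothesis and a weak form of the Gonek--Hejhal conjecture. Modulo $3$ and $4$, the class of $(-1)^k$ leads for almost all $x$ once $k$ exceeds about $1.2021\log\log x$, and it continues to do so up to the maximal order of $k$. We also show that a hypothesis of this type is necessary for the underlying mean square estimate.
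\end{abstract}

\section{Introduction and statement of results}

Write $\Omega(n)$ for the number of primes in the factorization of $n$, repetitions included. Fix a non-principal Dirichlet character $\chi \bmod q$, and put
\[
\Delta_k(x,\chi):=(-1)^k\sum_{\substack{n\le x\\ \Omega(n)=k}}\chi(n),\qquad
\tD_k(x,\chi):=\frac{(k-1)!\,\log x}{\sqrt{x}\,(\log\log x)^{k-1}}\,\Delta_k(x,\chi).
\]
For $q=4$, Chebyshev observed that $\Delta_1$ tends to be positive, and Shanks \cite{Shanks} suggested the same for every $\Delta_k$. Assume the Generalized Riemann Hypothesis (GRH), and denote the nontrivial zeros of $L(s,\chi)$ by $\rho=\frac12+i\gamma$. Let LI be the conjecture that the positive $\gamma$ are linearly independent over $\mathbb{Q}$. Under GRH and LI, the set where $\Delta_k>0$ modulo $4$ has logarithmic density about $0.996$ for $k=1$, by Rubinstein and Sarnak \cite{RS}, and about $0.894$ for $k=2$, by Ford and Sneed \cite{FS}. Assuming GRH, simple zeros and $L(\frac12,\chi)\neq0$, Meng \cite{Meng} proved for each fixed $k$ that
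\begin{equation}\label{meng}
\tD_k(x,\chi)=\frac{a(\chi)}{2^{k-1}}+\sum_{|\gamma|\le T}\frac{x^{i\gamma}}{\rho}+\text{error},
\end{equation}
where the error is small in logarithmic mean square for large $T$. Here $a(\chi)=1$ for real $\chi$ and $a(\chi)=0$ for complex $\chi$. This suggests that the bias disappears when $k$ is large.

However, Porritt \cite{Porritt} found a different behavior for polynomials of degree $n$ over $\mathbb{F}_Q$. Under the corresponding assumptions on the zeros, if $k/\log n$ tends to a limit between $\alpha_0\approx1.2021$ and $\sqrt{Q}$, then the bias outweighs all the oscillating terms for large even $n$. He asked \cite[Remark 2]{Porritt} whether anything analogous happens for integers. Biases of density one have been established for the summatory functions of the number of prime factors by Meng \cite{Meng2}, and for sums of two squares by Gorodetsky \cite{Gor}. Those problems involve positive powers of $L(s,\chi)$. Porritt's question involves negative powers, at infinitely many zeros.

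In this paper, we answer the question affirmatively under GRH and the following quantitative form of the simplicity of zeros.

\medskip
\noindent\textbf{Hypothesis $J(A)$.} \emph{The zeros $\rho$ are simple, and $\sum_\rho |\rho|^{-2}|L'(\rho,\chi)|^{-2A}<\infty$.}
\medskip

The analogue for $L(s,\chi)$ of a conjecture of Gonek \cite{Gonek} and Hejhal \cite{Hejhal} predicts in particular that
\begin{equation}\label{GH}
\sum_{|\gamma|\le T}|L'(\rho,\chi)|^{-2}\ll_\epsilon T^{1+\epsilon}.
\end{equation}
Bounds of this kind are the usual assumption in the study of the M\"obius function \cite{Ng}. Raising \eqref{GH} to the power $A\geq 1$, we see that it implies $J(A)$ for every $A<2$. Hypothesis $J(A)$ is unproved. A proof of GRH has recently been announced (see \cite{Liu}), but we keep GRH among our assumptions.

Let $p_0$ be the least prime not dividing $q$, and let $w(z):=z(z+1)/2$. For $\alpha\ge0$, define $r=r(\alpha)\ge0$ by $r^2+r/2=\alpha$, and put
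\[
\kappa(r):=\log\Big(r+\frac12\Big)-\frac{r}{2r+1},\qquad b(\alpha):=\alpha\,\kappa(r(\alpha)).
\]
We have $\kappa'>0$. The zero of $\kappa$ is $r_0\approx0.8745$, and Porritt's constant is $\alpha_0=r_0^2+r_0/2$. With $[z^m]$ denoting the coefficient of $z^m$, let
\[
H_m(\ell):=[z^m]\,e^{\ell w(z)},\qquad
\beta_k(x):=\frac{(k-1)!\,H_{k-1}(\log\log x)}{(\log\log x)^{k-1}} .
\]
The functions $h$ and $h_\gamma$ in our first theorem are given explicitly in \eqref{h} and \eqref{hgamma}.

\begin{theorem}\label{thm-formula}
Assume GRH, $L(\frac12,\chi)\ne0$, and $J(A)$ for some $A>1$. Fix $A_0$ with $1\le A_0<\min(A,\sqrt{p_0})$. There is $\delta>0$ such that, for any fixed $T\ge2$ and uniformly for $1\le k\le A_0\log\log x$,
\[
\tD_k(x,\chi)=a(\chi)\big(h(r)+o(1)\big)\beta_k(x)+\sum_{|\gamma|\le T}h_\gamma(\alpha)x^{i\gamma}+\Sigma_k(x,T),
\]
where $\alpha=(k-1)/\log\log x$, $r=r(\alpha)$, and
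\[
\limsup_{X\to\infty}\ \max_{k\le A_0\log\log X}\int_X^{eX}|\Sigma_k(x,T)|^2\,\frac{dx}{x}\ll T^{-\delta}.
\]
\end{theorem}

For fixed $k$ we have $\beta_k(x)\to2^{1-k}$. Since $h(0)=1$ and $h_\gamma(0)=1/\rho$, this agrees with \eqref{meng}. If $k\to\infty$ with $k\ll\log\log x$, then
\begin{equation}\label{beta}
\beta_k(x)\sim\sqrt{\frac{2r+1}{4r+1}}\;e^{(k-1)\kappa(r)}=\sqrt{\frac{2r+1}{4r+1}}\;(\log x)^{b(\alpha)}.
\end{equation}
This produces a phase transition in a window of bounded width in $k$. Below, $k=k(X)$ and $X\to\infty$, and \emph{almost all} $x\in[X,2X]$ means all $x$ outside a set of measure $o(X)$.

\begin{theorem}\label{thm-transition}
Let $\chi$ be real. Assume GRH, $L(\frac12,\chi)\ne0$, and $J(A)$ for some $A>\alpha_0$. Suppose that $k\to\infty$, $k\le2\log\log X$, and
\[
k-1-\alpha_0\log\log X\to\lambda\in[-\infty,\infty].
\]
\begin{enumerate}
\item[1)] If $\lambda=\infty$, then $\Delta_k(x,\chi)>0$ for almost all $x\in[X,2X]$.
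\item[2)] If $\lambda<\infty$ and LI holds, then
\[
\frac{1}{\log\log X}\int_X^{X\log X}\mathbf{1}_{\Delta_k(x,\chi)>0}\,\frac{dx}{x}\ \longrightarrow\
\mathbb{P}\Big(c_\lambda+2\sum_{\gamma>0}|h_\gamma(\alpha_0)|\cos\theta_\gamma>0\Big),
\]
where the $\theta_\gamma$ are independent and uniform on $[0,2\pi]$, and
$c_\lambda=h(r_0)\sqrt{\frac{2r_0+1}{4r_0+1}}\,(r_0+\frac12)^{\lambda}$. For $\lambda=-\infty$, the limit is $\frac12$.
\end{enumerate}
\end{theorem}

For larger $k$, the powers of $p_0$ become important. No integer coprime to $q$ and smaller than $p_0^k$ has $k$ prime factors, so the next theorem reaches the maximal order of $k$. Its range goes well beyond the analogue of the range in \cite{Porritt}.

\begin{theorem}\label{thm-large}
Let $\chi$ be real with $\chi(p_0)=-1$. Assume GRH, $L(\frac12,\chi)\ne0$, and $J(A)$ for some $A>\sqrt{p_0}$. If $k\ge2\log\log X$ and $X/p_0^k\to\infty$, then $\Delta_k(x,\chi)>0$ for almost all $x\in[X,2X]$. If moreover $k\ge(p_0+\frac12\sqrt{p_0}+\epsilon)\log\log X$ for a fixed $\epsilon>0$, then for almost all $x\in[X,2X]$,
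\[
\Delta_k(x,\chi)\sim C_\chi\Big(\frac{x}{p_0^k}\Big)^{1/2}\Big(\log\frac{x}{p_0^k}\Big)^{\frac{p_0+\sqrt{p_0}}{2}-1},
\]
where $C_\chi>0$ is a constant.
\end{theorem}

The non-principal characters modulo $3$ and $4$ satisfy $\chi(p_0)=-1$, $\sqrt{p_0}<2$ and $L(\frac12,\chi)>0$. Hence we obtain the following.

\begin{coro}
Let $q=3$ or $4$, and assume GRH and \eqref{GH}. Suppose that $k-\alpha_0\log\log X\to\infty$ and $X/(q-1)^k\to\infty$. Then, for almost all $x\in[X,2X]$, the class $(-1)^k \bmod q$ contains more integers $n\le x$ with $\Omega(n)=k$ than the class $-(-1)^k \bmod q$.
\end{coro}

Our last theorem does not assume $J(A)$, or even that the zeros are simple.

\begin{theorem}\label{thm-GRH}
Assume GRH and $L(\frac12,\chi)\neq0$. Fix $0<\alpha<\sqrt2$, and let $k=\lfloor\alpha\log\log X\rfloor+1$.
\begin{enumerate}
\item[1)] If $\chi$ is real, then $\sup_{X\le x\le X^2}\tD_k(x,\chi)\gg(\log X)^{b(\alpha)}$ for all large $X$.
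\item[2)] If $\displaystyle\liminf_{X\to\infty}\frac1{\log X}\int_X^{X^2}|\tD_k(x,\chi)|^2\frac{dx}{x}<\infty$, then $J(A)$ holds for every $0<A<\alpha$.
\end{enumerate}
\end{theorem}

By Theorems \ref{thm-formula} and \ref{thm-GRH}, this mean square is bounded for every $\alpha<\alpha_0$ if and only if $J(A)$ holds for every $A<\alpha_0$. In this sense, the exponent assumed in Theorem \ref{thm-transition} is the natural one.

We prove Theorems \ref{thm-formula}--\ref{thm-large} in Section \ref{sec-proof}, and Theorem \ref{thm-GRH} in Section \ref{sec-GRH}.

\section{Proof of Theorems}\label{sec-proof}

In this section we assume GRH, $L(\frac12,\chi)\neq 0$ and $J(A)$. We fix
\[
1\le A_0<A_1<\min(A,\sqrt{p_0}),
\]
and always take $|z|\le A_1$. We write $s=\sigma+it$, $\tau=|t|+3$ and $\xi=\max(\Re z,0)$. Implied constants may depend on $\chi,A,A_0,A_1$ and $\epsilon$.

We start from the factorization used by Porritt \cite{Porritt}. For $\sigma>1$,
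\begin{equation}\label{F}
F(s,z):=\sum_{n=1}^\infty\frac{\chi(n)(-z)^{\Omega(n)}}{n^s}=L(s,\chi)^{-z}L(2s,\chi^2)^{w(z)}G(s,z),
\end{equation}
where
\[
G(s,z):=\prod_p\Big(1+\frac{z\chi(p)}{p^s}\Big)^{-1}\Big(1-\frac{\chi(p)}{p^s}\Big)^{-z}\Big(1-\frac{\chi^2(p)}{p^{2s}}\Big)^{w(z)}.
\]
We have $A_1<\sqrt{p_0}$, and the logarithm of the factor at $p$ is $O(|z|p^{-3\sigma})$. Thus, in some half-plane $\sigma\ge\sigma_0$ with $\sigma_0<\frac12$, the function $\log G$ is holomorphic, and it and its first two $s$-derivatives are $O(|z|)$. By GRH, $F$ continues to $\sigma>\frac12$, and $F\ll\tau^\epsilon$ in every fixed half-plane $\sigma\geq \frac12+\eta$ with $\eta>0$.

Define
\begin{align}
h(z)&:=\frac{1+z}{\Gamma(1+w(z))}\,L(\tfrac12,\chi)^{-z}\Big(\frac{\phi(q)}{2q}\Big)^{w(z)}G(\tfrac12,z),\label{h}\\
h_\gamma(z)&:=\frac{L'(\rho,\chi)^{-z}L(2\rho,\chi^2)^{w(z)}G(\rho,z)}{\rho\,\Gamma(1+z)}.\label{hgamma}
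\end{align}
All logarithms are continued from the right, and $\log L'(\rho,\chi)$ means the limit of $\log L(\rho+v,\chi)-\log v$ as $v\to0^+$. If $\chi$ is real, then $L(\frac12,\chi)>0$ by GRH, so $h>0$ on $[0,A_1]$. Since $\log L(2\rho,\chi^2)\ll\log\log(|\gamma|+3)$, we also have
\begin{equation}\label{hsize}
0\neq |h_\gamma(\alpha)|=|\rho|^{-1+o(1)}|L'(\rho,\chi)|^{-\alpha}\qquad(0\le\alpha\le A_1),
\end{equation}
where $o(1)\to 0$ as $|\gamma|\to\infty$.

\subsection{Contour integral representation}

Put
\[
M(x,z):=\sum_{n\le x}\chi(n)(-z)^{\Omega(n)}=1+\sum_{k\ge1}\Delta_k(x,\chi)z^k,\qquad
\Phi(s,z):=\frac{F(s,z)-1}{s}.
\]
Primes on $F$ and $\Phi$ denote derivatives in $s$. For a function of $y$, let
\[
\|f\|_Y:=\Big(\int_Y^{Y+1}|f(y)|^2\,dy\Big)^{1/2}.
\]
We treat the low zeros and the point $s=\frac12$ with truncated Hankel contours, as in \cite{Meng,Meng2}. As in \cite{Gor}, we estimate mean squares over a single interval $[X,eX]$, which gives results in natural density. For the high zeros we stay to the right of the critical line and use the following lemma, whose proof is postponed to Section \ref{sec-lemma}.

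\begin{lem}\label{lem-high}
There is $\delta>0$ such that, for $Y\ge2$ and $T'>T\ge2$,
\[
\bigg\|\int_{T<|t|<T'}\Phi''\Big(\frac12+\frac1Y+it,z\Big)e^{ity}\,dt\bigg\|_Y\ll|z|\,T^{-\delta}\,Y^{1+\xi}.
\]
\end{lem}

We also need Hankel's formula (see \cite[Chapters II.0 and II.5]{Ten}). Let $\mathcal{H}$ run from $-\eta$ to $-1/y$ below the real axis, around the circle $|v|=1/y$, and back to $-\eta$ above the axis. If $g$ is holomorphic with $|g|\le C$ on $|v|\le2\eta$, and $|\nu|\le C$, then
\begin{equation}\label{hankel}
\frac1{2\pi i}\int_{\mathcal{H}}v^{-\nu}g(v)e^{vy}\,dv=y^{\nu-1}\Big(\frac{g(0)}{\Gamma(\nu)}+O_{C,\eta}\Big(\frac1y\Big)\Big).
\end{equation}

\begin{lem}\label{lem-contour}
Fix $T\ge2$. For large $y$,
\[
\frac{y\,(M(e^y,z)-1)}{z\,e^{y/2}}=a(\chi)\,y^{w(z)}h(z;y)+y^z\sum_{|\gamma|\le T}h_\gamma(z;y)e^{i\gamma y}+E(y,z),
\]
where all the terms are holomorphic in $z$,
\[
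h(z;y)=h(z)+O_T(1/y),\qquad h_\gamma(z;y)=h_\gamma(z)+O_T(1/y),
\]
and $\|E(\cdot,z)\|_Y\ll T^{-\delta}Y^{\xi}$ once $Y$ is large in terms of $T$.
\end{lem}

\begin{proof}
Increasing $T$ slightly, we may suppose that $\pm T$ are not ordinates. Let $\sigma_1=\frac12+\frac1Y$ and $Y\le y\le Y+1$, with $e^y\notin\mathbb{Z}$. We move Perron's integral to the line $\sigma=\sigma_1$ and integrate by parts twice. Since $\Phi$ and $\Phi'$ tend to $0$ on this line,
\begin{equation}\label{perron}
y^2(M(e^y,z)-1)=\lim_{T'\to\infty}\frac1{2\pi i}\int_{\sigma_1-iT'}^{\sigma_1+iT'}\Phi''(s,z)e^{sy}\,ds.
\end{equation}

Let $\mathcal{S}$ consist of the zeros with $|\gamma|\le T$, together with $\frac12$ if $\chi$ is real. The function $L(2s,\chi^2)$ has no zero on $\sigma=\frac12$. So, for small $\eta=\eta(T)$, formula \eqref{F} continues $F$ to the region $\sigma\ge\frac12-2\eta$, $|t|\le T$, cut horizontally to the left of each $s_0\in\mathcal{S}$. For $|s-s_0|\le2\eta$ we have
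\begin{equation}\label{local}
\frac{F(s,z)}{s}=(s-s_0)^{-\nu}g(s,z),
\end{equation}
with $g$ holomorphic and nonzero. If $s_0=\rho$, then $\nu=z$ and $g(s_0,z)/\Gamma(\nu)=zh_\gamma(z)$. If $s_0=\frac12$, then $\nu=w(z)$ and $g(s_0,z)/\Gamma(\nu)=zh(z)$, because $L(2s,\chi^2)$ has residue $\phi(q)/(2q)$ there.

We move the part $|t|\le T$ of \eqref{perron} to the line $\sigma=\frac12-\eta$, passing around each cut along $s_0+\mathcal{H}$. The vertical pieces and the segments on $t=\pm T$ contribute $O_T(|z|e^{y/2})$, since $\Phi(s,0)=0$.

The term $-1/s$ of $\Phi$ contributes nothing to the integral over $s_0+\mathcal{H}$. The second derivative of \eqref{local} is $(s-s_0)^{-\nu-2}$ times a holomorphic function whose value at $s_0$ is $\nu(\nu+1)g(s_0,z)$. Hence, by \eqref{hankel},
\[
\frac{e^{-s_0y}y^{-1-\nu}}{2\pi i}\int_{s_0+\mathcal{H}}\Phi''(s,z)e^{sy}\,ds=\frac{g(s_0,z)}{\Gamma(\nu)}+O_T\Big(\frac1y\Big).
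\]
The left side and the main term are holomorphic in $z$ and vanish at $z=0$. We define $h(z;y)$ or $h_\gamma(z;y)$ as the left side divided by $z$. By the maximum principle, the error remains $O_T(1/y)$.

It follows that $E(y,z)$ is $O_T(1/y)$ plus the part $|t|>T$ of \eqref{perron} divided by $zye^{y/2}$. Since $e^{y/Y}\ll1$, the bound for $E$ follows from Lemma \ref{lem-high} and Fatou's lemma.
\end{proof}

To extract the coefficients we use a saddle point estimate; compare \cite[Lemmas 2 and 3]{Porritt}.

\begin{lem}\label{lem-saddle}
Let $v(z)=z$ or $v(z)=w(z)$, let $\ell\geq1$, and put $c_m=[z^m]e^{\ell v(z)}$. Define $R\ge0$ by $\ell Rv'(R)=m$, and suppose that $R\le A_0$. If $f$ is holomorphic with $|f|\le1$ on $|z|\le A_1$, then
\[
[z^m]\,e^{\ell v(z)}f(z)=c_m\big(f(R)+O(\ell^{-1/2})\big).
\]
For $m\ge1$ we have $c_m\asymp e^{\ell v(R)}R^{-m}m^{-1/2}$. As $m\to\infty$,
\[
c_m\sim\frac{e^{\ell v(R)}R^{-m}}{\sqrt{2\pi V}},\qquad V:=m+\ell R^2v''(R).
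\]
\end{lem}

\begin{proof}
The case $m=0$ is trivial. For $m\ge1$ we have $\ell R\asymp V\asymp m$, and
\[
[z^m]\,e^{\ell v(z)}f(z)=\frac{e^{\ell v(R)}}{2\pi R^m}\int_{-\pi}^{\pi}f(Re^{i\theta})e^{P(\theta)}\,d\theta,
\qquad P(\theta):=\ell v(Re^{i\theta})-\ell v(R)-im\theta.
\]
Here $\Re P(\theta)\le-\frac12\ell R(1-\cos\theta)\le-cm\theta^2$ for some $c>0$, and $P(\theta)=-\frac12V\theta^2+O(m|\theta|^3)$. Taking $f=1$ gives the upper bound and the asymptotic formula for $c_m$. For bounded $m$, the lower bound follows from $c_m\ge(\ell/2)^m/m!$. Finally, replacing $f(Re^{i\theta})$ by $f(R)$ changes the integral by $O(R/m)$, which is $O(m^{-1/2}\ell^{-1/2})$.
\end{proof}

With $\alpha=m/\ell$, the saddle point is $R=\alpha$ for $v(z)=z$, and $R=r(\alpha)$ for $v=w$. Dividing the two asymptotic formulas gives \eqref{beta}, since
\begin{equation}\label{b}
b(\alpha)=\big(w(r)-\alpha\log r\big)-\big(\alpha-\alpha\log\alpha\big).
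\end{equation}
Note that $R=r(\alpha)$ is the unique minimum of $w(R)-\alpha\log R$, and that this minimum has derivative $-\log r(\alpha)$ with respect to $\alpha$. In particular $b'(\alpha)=\log(r+\frac12)$.

\subsection{Proof of Theorem \ref{thm-formula}}

Put $m=k-1$, $x=e^y$ and $X=e^Y$. Taking the coefficient of $z^m$ in Lemma \ref{lem-contour}, we get
\begin{equation}\label{decomp}
y\,e^{-y/2}\Delta_{m+1}(e^y,\chi)=a(\chi)B_m(y)+Z_m(y),
\end{equation}
where
\[
B_m(y):=[z^m]\,y^{w(z)}h(z;y),\qquad
Z_m(y):=\sum_{|\gamma|\le T}e^{i\gamma y}\,[z^m]\,y^zh_\gamma(z;y)+[z^m]E(y,z).
\]
By Lemma \ref{lem-saddle} with $\ell=\log y$, uniformly as $y\to\infty$,
\begin{equation}\label{Bm}
B_m(y)=\big(h(r)+o(1)\big)H_m(\log y)\qquad\text{if } r=r(m/\log y)\le A_0.
\end{equation}
This condition holds for $\alpha\le A_0$, because $r(\alpha)\le\max(\alpha,\frac12)$. The same lemma gives
\[
[z^m]\,y^zh_\gamma(z;y)=\frac{(\log y)^m}{m!}\big(h_\gamma(\alpha)+o(1)\big).
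\]
By Cauchy's formula and Minkowski's inequality, for $0<R\le A_1$,
\begin{equation}\label{Em}
\big\|[z^m]E\big\|_Y\ll\frac{T^{-\delta}}{R^m}\int_{-\pi}^{\pi}Y^{\max(R\cos\theta,0)}\,d\theta\ll\frac{T^{-\delta}\,Y^R}{R^m\sqrt{1+R\log Y}}.
\end{equation}
We choose $R=\max(m,1)/\log Y$. By Stirling's formula, \eqref{Em} is then $\ll T^{-\delta}(\log Y)^m/m!$. Dividing \eqref{decomp} by $(\log y)^m/m!$ proves the theorem. \qed

\medskip
We record two bounds that hold for all $m\ge0$ and $0<R\le A_1$, with $T$ fixed. Since $\Re w(z)\le w(|z|)$, Cauchy's formula and \eqref{Em} give
\begin{equation}\label{crude}
B_m(y)\ll y^{w(R)}R^{-m},\qquad \|Z_m\|_Y\ll Y^RR^{-m}.
\end{equation}
For real $\chi$, the function $B_m(y)$ is real, by the symmetry of $\mathcal{H}$.

\subsection{Proof of Theorems \ref{thm-transition} and \ref{thm-large}}

\noindent\textbf{\textit{Proof of Theorem \ref{thm-transition}.}}
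Fix $A_0$ with $\alpha_0<A_0<\min(A,\sqrt2)$, and put $Y=\log X$ and $m=k-1$. On $[X,X\log X]$ we have $\log\log x=\log Y+o(1)$. For $0\le\alpha\le2$, the number $\kappa(r(\alpha))$ has the sign of $\alpha-\alpha_0$ and has size $\gg|\alpha-\alpha_0|$. Also, with $\alpha=m/\log\log x$,
\[
m|\alpha-\alpha_0|\gg\min\big(m,\ |m-\alpha_0\log\log x|\big).
\]
So, by \eqref{beta}, $h(r)\beta_k(x)$ tends to $\infty$ if $\lambda=\infty$, and to $c_{-\infty}=0$ if $\lambda=-\infty$. For finite $\lambda$ it tends to $c_\lambda$, since $b'(\alpha_0)=\log(r_0+\frac12)$. These limits are uniform on $[X,X\log X]$.

1) Suppose first that $k\le A_0\log Y$. In Theorem \ref{thm-formula} the bias term tends to $\infty$, while the other terms are bounded in mean square. The result follows from Chebyshev's inequality.

Now let $A_0\log Y<k\le2\log Y$, and put $\alpha=m/\log Y$. Then $r=r(\alpha)\le r(2)<1.19<A_0$. By \eqref{Bm}, Lemma \ref{lem-saddle}, and \eqref{crude} with $R=A_0$, we have for $Y\le y\le Y+1$
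\[
B_m(y)\gg\frac{Y^{w(r)-\alpha\log r}}{\sqrt{\log Y}},\qquad\|Z_m\|_Y\ll Y^{A_0-\alpha\log A_0}.
\]
By \eqref{b}, the difference of the two exponents equals $b(A_0)>0$ at $\alpha=A_0$. Its derivative in $\alpha$ is $\log(A_0/r)>0$. So the difference is at least $b(A_0)-o(1)$ in the whole range, and we apply Chebyshev's inequality to \eqref{decomp}.

2) Passing to subsequences, we may assume that $m/\log Y\to\alpha^*\in[0,\alpha_0]$. If $\lambda$ is finite, then $\alpha^*=\alpha_0$. By \eqref{hsize}, $J(A)$ and H\"older's inequality, $\sum_\gamma|h_\gamma(\alpha^*)|^2<\infty$. Therefore
\[
W:=2\sum_{\gamma>0}|h_\gamma(\alpha^*)|\cos\theta_\gamma
\]
converges in mean square. Its law is symmetric. It has no atoms, because its first summand has none.

Choose $y=\log x$ uniformly in $[Y,Y+\log Y]$. We have $h_{-\gamma}(\alpha^*)=\overline{h_\gamma(\alpha^*)}$, and the Kronecker--Weyl theorem is uniform in the position of the interval. So, by LI, the sum over $|\gamma|\le T$ in Theorem \ref{thm-formula} converges in law to the corresponding partial sum of $W$. Summing over unit intervals, we see that $\Sigma_k$ has mean square $\ll T^{-\delta}$ for large $X$. Letting $X\to\infty$ and then $T\to\infty$, we conclude that $\tD_k(x,\chi)$ converges in law to $c_\lambda+W$. Since $W$ is symmetric and has no atoms, part 2) follows. \qed

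\medskip
\noindent\textbf{Remark.} Suppose that GRH, $L(\frac12,\chi)\neq0$ and $J(A)$ with $A>\alpha_0$ hold for all non-principal $\chi\bmod q$. Let $a_1$ and $a_2$ be reduced classes, the first a square and the second not. Then part 1) also holds for $(-1)^k$ times the difference between the counts in the classes $a_1$ and $a_2$. Indeed, by orthogonality, the bias terms in \eqref{decomp} occur with weights $\chi(a_1)-\chi(a_2)\in\{0,2\}$, which are not all zero.

\medskip
\noindent\textbf{\textit{Proof of Theorem \ref{thm-large}.}}
We separate the powers of the least prime, as is done for the unweighted count of integers with very many prime factors (see \cite{Nicolas} and \cite[Chapter II.6]{Ten}). Write $p=p_0$. Let $\chi_1$ be the character modulo $pq$ induced by $\chi$, and let $p_1>p$ be the least prime not dividing $pq$. Since $L(s,\chi_1)=(1+p^{-s})L(s,\chi)$, our hypotheses hold for $\chi_1$. In this proof, $B_m$, $Z_m$ and $h$ refer to $\chi_1$, and we choose
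\[
\sqrt p<A_0<A_1<\min(A,\sqrt{p_1}).
\]

Put $u=x/p^k=e^y$, $Y=\log(X/p^k)$ and $\ell=\log Y$. Then $Y\to\infty$ and $Y\le y\le Y+1$. Since $\chi(p)=-1$,
\[
\Delta_k(x,\chi)=1+\sum_{m=0}^{k-1}\Delta_{m+1}(up^{m+1},\chi_1).
\]
The terms with $(p_1/p)^{m+1}>u$ vanish, so we may restrict the sum to
\[
m\le m_1:=\min\big(k-1,\ 2Y/\log(p_1/p)\big).
\]
For these $m$ we have $y_m:=y+(m+1)\log p\asymp Y$. By \eqref{decomp},
\begin{equation}\label{sum-m}
\frac{\Delta_k(x,\chi)-1}{\sqrt{pu}}=\sum_{m\le m_1}\frac{p^{m/2}}{y_m}\big(B_m(y_m)+Z_m(y_m)\big).
\end{equation}
Let
\[
\alpha^*:=\min\Big(\frac{k-1}{\ell},\ p+\frac{\sqrt p}{2}\Big),\qquad r^*:=r(\alpha^*),\qquad
Q:=Y^{w(r^*)-1}\Big(\frac{\sqrt p}{r^*}\Big)^{\alpha^*\ell}.
\]
Since $k\ge2\ell$, we have $1.1\le r^*\le\sqrt p$ for large $X$, and in particular $Q\ge1$. Put $\alpha_2=A_0^2+A_0/2$. We divide \eqref{sum-m} into three parts.

First, consider the terms $B_m$ with $m\le\alpha_2\ell$. Here $y_m=Y+O(\ell)$. Since $H_m$ is a polynomial of degree $m$ with nonnegative coefficients, $H_m(\log y_m)\sim H_m(\ell)$. By \eqref{Bm}, these terms are positive, and their sum is
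\begin{equation}\label{main}
\frac{1+o(1)}{Y}\sum_{m\le\min(k-1,\,\alpha_2\ell)}h\big(r(m/\ell)\big)H_m(\ell)\,p^{m/2}\gg\frac{Q}{\sqrt\ell}.
\end{equation}
The lower bound comes from the term $m=\lfloor\alpha^*\ell\rfloor$ and Lemma \ref{lem-saddle}.

Next, consider the terms $Z_m$ with $m\le\alpha_2\ell$. We have $(\sqrt p/r^*)^m\le(\sqrt p/r^*)^{\alpha^*\ell}$, because either $r^*=\sqrt p$ or $m\le k-1=\alpha^*\ell$. By \eqref{crude} with $R=r^*$, the sum of these terms has norm
\[
\ll\ell\,Q\,Y^{r^*-w(r^*)}\ll QY^{-1/20}.
\]

Finally, terms with $m>\alpha_2\ell$ occur only if $r^*=\sqrt p$, and then $Q=Y^{w(\sqrt p)-1}$. We use both bounds in \eqref{crude} with $R=A_0$. Since $A_0\le w(A_0)$, the sum of all these terms has norm
\[
\ll Y^{w(A_0)-1}\Big(\frac{\sqrt p}{A_0}\Big)^{\alpha_2\ell}\ll QY^{-c}
\]
for some $c>0$. The last step holds because $w(R)-\alpha_2\log R$ is strictly smaller at $R=A_0$ than at $R=\sqrt p$.

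By Chebyshev's inequality, $\Delta_k(x,\chi)/\sqrt{pu}$ is asymptotic to the left side of \eqref{main} for almost all $x\in[X,2X]$. This proves the first assertion.

The positive weights $H_m(\ell)p^{m/2}$, $m\ge0$, have sum $Y^{w(\sqrt p)}$. After normalization, they form the law of $N_1+2N_2$, where $N_1$ and $N_2$ are independent Poisson variables with means $\ell\sqrt p/2$ and $\ell p/2$. This law has mean $(p+\sqrt p/2)\ell$ and variance $O(\ell)$. So, if $k\ge(p+\sqrt p/2+\epsilon)\ell$, the left side of \eqref{main} is asymptotic to $h(\sqrt p)Y^{w(\sqrt p)-1}$. The second assertion follows, with $C_\chi=\sqrt p\,h(\sqrt p)$. \qed

\subsection{Proof of Lemma \ref{lem-high}}\label{sec-lemma}

We first collect some standard estimates. Parts 1) and 2) are Littlewood's consequences of GRH, and parts 3) and 4) are unconditional. None of them uses $J(A)$.

\begin{lem}[see {\cite[Chapters 6 and 11--13]{MV}} and {\cite[Chapter XIV]{Titch}}]\label{lem-standard}
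Let $\epsilon>0$ and $0<\eta\le1$.

1) For $\sigma>\frac12$, both $\log|L(s,\chi)|$ and $|\arg L(s,\chi)|$ are at most $\epsilon\log\tau+O_\epsilon(1)$. For $\sigma\ge\frac12+\eta$, we have $|\log L(s,\chi)|\le\epsilon\log\tau+O_{\epsilon,\eta}(1)$.

2) The number of zeros with $|\gamma-t|\le\eta$ is $O(\eta\log\tau)+O_\eta(1)$.

3) For $\frac12\le\sigma\le2$ and $|s'-s|\le\frac14$,
\[
\frac{L'}{L}(s',\chi)=\sum_{|\gamma-t|\le1}\frac1{s'-\rho}+O(\log\tau).
\]

4) For $\sigma\ge\frac12$ and $|t|\ge1$, we have $\log L(2s,\chi^2)\ll\log\log\tau$, and its first two derivatives are $\ll\log^2\tau$.
\end{lem}

Let $d=d(s):=\min(1,\min_\rho|s-\rho|)$. We integrate part 3) horizontally from $\sigma=2$, and differentiate it using Cauchy's estimate for the error term. For $\frac12<\sigma\le1$, this gives
\begin{equation}\label{logL}
\log L(s,\chi)\ll\log\tau\,\log\frac2d,\qquad(\log L)^{(j)}(s,\chi)\ll\frac{\log\tau}{d^{\,j}}\quad(j=1,2).
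\end{equation}
For $n\in\mathbb{Z}$, let $K_n$ be the maximum of $1$ and the numbers $|L'(\rho,\chi)|^{-1}$ with $|\gamma-n|\le2$. By $J(A)$,
\begin{equation}\label{Kn}
\sum_{n\in\mathbb{Z}}\frac{K_n^{2A}}{(|n|+3)^2}<\infty.
\end{equation}

\begin{lem}\label{lem-inverse}
For $\frac12<\sigma\le1$ and $n\le t\le n+1$, we have $|L(s,\chi)|^{-1}\ll\tau^\epsilon K_n/d(s)$.
\end{lem}

\begin{proof}
Let $0<\eta<\frac14$. If $d(s)\ge\eta$, put $s^*=s+\eta$ and $f(s')=L(s',\chi)$. Otherwise, let $s^*$ be a zero nearest to $s$, and put $f(s')=L(s',\chi)/(s'-s^*)$. In both cases $|s^*-s|\le\min(\eta,|s-\rho|)$ for every $\rho$. Integrating part 3) of Lemma \ref{lem-standard} from $s$ to $s^*$ and taking real parts, we get
\[
\log\Big|\frac{f(s^*)}{f(s)}\Big|\le\sum_{|\gamma-t|\le1}\log\Big(1+\frac{|s^*-s|}{|s-\rho|}\Big)+O(\eta\log\tau).
\]
Every summand is at most $\log2$, and those with $|\gamma-t|>\sqrt\eta$ are at most $\sqrt\eta$. By part 2), the right side is $O(\sqrt\eta\log\tau)+O_\eta(1)$. Choosing $\eta$ small, we obtain $|f(s)|^{-1}\ll\tau^{\epsilon/2}|f(s^*)|^{-1}$.

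In the first case, $|f(s^*)|^{-1}\ll\tau^{\epsilon/2}$ by part 1). In the second case, $|f(s^*)|^{-1}=|L'(s^*,\chi)|^{-1}\le K_n$ and $|L(s,\chi)|=d(s)|f(s)|$.
\end{proof}

\noindent\textbf{\textit{Proof of Lemma \ref{lem-high}.}}
The value of $\epsilon$ may change from line to line. Let $\sigma=\frac12+\frac1Y$, $|t|\ge2$ and $n\le t\le n+1$. Since $|L^{-z}|=|L|^{-\Re z}e^{\Im z\arg L}$, formula \eqref{F} and Lemmas \ref{lem-standard} and \ref{lem-inverse} give
\[
\max(1,|F|)\ll\tau^\epsilon(K_n/d)^{\xi}.
\]
By \eqref{logL} and part 4) of Lemma \ref{lem-standard},
\[
|\log F|+|(\log F)'|\ll|z|\tau^\epsilon d^{-1},\qquad(\log F)''\ll|z|\tau^\epsilon d^{-2}.
\]
We also have $|F-1|\le|\log F|\max(1,|F|)$. Hence
\[
\Phi''=\frac{F''}{s}-\frac{2F'}{s^2}+\frac{2(F-1)}{s^3}\ll|z|\,\tau^{\epsilon-1}K_n^{A_1}d^{-2-\xi}.
\]
Now $d^{-2-\xi}\le1+\sum_{|\gamma-n|\le2}|s-\rho|^{-2-\xi}$. There are $O(\log\tau)$ zeros in this sum, and the integral in $t$ of each term is $O(Y^{1+\xi})$. Thus
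\begin{equation}\label{unit}
\int_{n\le t\le n+1,\ |t|\ge2}|\Phi''(s,z)|\,dt\ll|z|\,Y^{1+\xi}\frac{K_n^{A_1}}{(|n|+3)^{1-\epsilon}}.
\end{equation}

We next use a variant of Gallagher's lemma \cite{Gal}. Majorize the indicator function of $[Y,Y+1]$ by a constant multiple of a translated Fej\'er kernel whose Fourier transform is supported in $[-1,1]$. For any integrable $g$, this gives
\[
\Big\|\int g(t)e^{ity}\,dt\Big\|_Y^2\ll\iint_{|t-t'|\le1}|g(t)g(t')|\,dt\,dt'\ll\sum_{n\in\mathbb{Z}}\Big(\int_n^{n+1}|g(t)|\,dt\Big)^2.
\]
By \eqref{unit}, the square of the norm in Lemma \ref{lem-high} is therefore
\[
\ll|z|^2Y^{2+2\xi}\sum_{|n|\ge T-1}\frac{K_n^{2A_1}}{(|n|+3)^{2-2\epsilon}}.
\]
Put $\theta=1-A_1/A>0$ and take $\epsilon=\theta/4$. By H\"older's inequality and \eqref{Kn}, the last sum is
\[
\ll\Big(\sum_{|n|\ge T-1}(|n|+3)^{-3/2}\Big)^{\theta}\ll T^{-\theta/2}.
\]
So the lemma holds with $\delta=\theta/4$. \qed

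\section{Results without the moment hypothesis}\label{sec-GRH}

We now assume only GRH and $L(\frac12,\chi)\ne0$. We isolate one singularity at a time by averaging against a very smooth weight.

Fix $\max(\alpha,1)<A_0<A_1<\sqrt2$. Choose a smooth $\psi\ge0$, supported in $[1,2]$ and of integral $1$, such that
\[
\Psi(v):=\int_1^2\psi(u)e^{uv}\,du\ll\exp(-|v|^{1/2})
\]
in every fixed vertical strip. For example, one may translate the infinite convolution of the normalized indicator functions of $[0,\frac13j^{-3/2}]$, $j\ge1$. Put $\psi^*(\nu):=\int_1^2\psi(u)u^{\nu-1}\,du$, which is positive for real $\nu$. Then
\begin{equation}\label{laplace}
\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}v^{-\nu}\Psi(v)\,dv=\frac{\psi^*(\nu)}{\Gamma(\nu)}.
\end{equation}
This follows from Fubini's theorem for $\Re\nu>1$, and by analytic continuation for all $\nu$.

Let $s_0=\frac12+i\gamma_0$ be a zero of multiplicity $\mu$, or the point $\frac12$ when $\chi$ is real. Then \eqref{local} holds near $s_0$, with $\nu=\mu z$ or $\nu=w(z)$ respectively. Define
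\[
I(z):=\int_1^2\psi(u)e^{-s_0uY}M(e^{uY},z)\,du.
\]

\begin{lem}\label{lem-test}
For fixed $s_0$, uniformly for $|z|\le A_1$,
\[
\frac{I(z)-I(0)}{z}=Y^{\nu-1}\Big(\frac{g(s_0,z)\psi^*(\nu)}{z\,\Gamma(\nu)}+O\Big(\frac1Y\Big)\Big).
\]
\end{lem}

\begin{proof}
By Mellin inversion and a shift of the contour,
\[
I(z)=\frac1{2\pi i}\int_{\sigma=\frac12+\frac1Y}\frac{F(s,z)}{s}\,\Psi\big(Y(s-s_0)\big)\,ds.
\]
On this line $\log F\ll\log\tau\log Y$, by \eqref{logL}. For large $Y$ and $|t-\gamma_0|\ge Y^{-1/2}$, we thus have $|\log F|\le\frac12(Y|t-\gamma_0|)^{1/2}$. So this range of $t$ contributes $O(\exp(-Y^{1/5}))$.

In the remaining range we use \eqref{local}, with $g(s,z)=g(s_0,z)+O(|s-s_0|)$, and substitute $v=Y(s-s_0)$. By \eqref{laplace},
\[
I(z)=Y^{\nu-1}\Big(\frac{g(s_0,z)\psi^*(\nu)}{\Gamma(\nu)}+O\Big(\frac1Y\Big)\Big).
\]
Since $I(0)\ll e^{-Y/2}$, the same formula holds for $I(z)-I(0)$. We divide by $zY^{\nu-1}$ and apply the maximum principle to the error term.
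\end{proof}

\subsection{Proof of Theorem \ref{thm-GRH}}

Let $Y=\log X$, $\ell=\log Y$ and $m=k-1=\alpha\ell+O(1)$. For $1\le u\le2$, put
\[
f_Y(u):=\frac{m!\,Y}{\ell^m}e^{-uY/2}\Delta_k(e^{uY},\chi)=\frac{\tD_k(X^u,\chi)}{u\,(1+\ell^{-1}\log u)^m}.
\]
The last denominator lies between two positive constants. Also,
\begin{equation}\label{coefficient}
\int_1^2\psi(u)f_Y(u)e^{-i\gamma_0Yu}\,du=\frac{m!\,Y}{\ell^m}\,[z^m]\frac{I(z)-I(0)}{z}.
\end{equation}

For part 1), take $s_0=\frac12$. By Lemmas \ref{lem-test} and \ref{lem-saddle}, the right side of \eqref{coefficient} is
\[
\big(h(r)\psi^*(w(r))+o(1)\big)\beta_k(X),\qquad r=r(\alpha).
\]
By \eqref{beta}, this is $\gg(\log X)^{b(\alpha)}$. Since $\psi\ge0$, part 1) follows.

For part 2), take $s_0=\rho$, a zero of multiplicity $\mu$. We apply Lemma \ref{lem-saddle} with $v(z)=z$ and with $\mu\ell$ in place of $\ell$. The right side of \eqref{coefficient} becomes
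\[
\mu^m\big(D_\gamma+o(1)\big),\qquad D_\gamma:=\frac{\mu\,g(\rho,\alpha/\mu)\,\psi^*(\alpha)}{\Gamma(1+\alpha)}\neq0.
\]
By assumption, $f_Y$ is bounded in $L^2[1,2]$ along some sequence $Y\to\infty$. Since $m\to\infty$, this forces $\mu=1$. Hence all the zeros are simple, and $D_\gamma=\psi^*(\alpha)h_\gamma(\alpha)$.

For any finite set of ordinates, the Gram matrix of the functions $e^{i\gamma Yu}$ in $L^2[1,2]$ tends to the identity as $Y\to\infty$. Bessel's inequality, applied to $\psi f_Y$ along the same sequence, therefore gives $\sum_\gamma|h_\gamma(\alpha)|^2<\infty$. By \eqref{hsize},
\[
\sum_\rho|\rho|^{-2-\epsilon}|L'(\rho,\chi)|^{-2\alpha}<\infty\qquad\text{for every }\epsilon>0.
\]
H\"older's inequality now gives $J(A)$ for every $0<A<\alpha$. \qed

\end{document}
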